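\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\Z{\mathbb Z}
\def\splus#1{\stackrel{#1}+}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Generalized restricted sumsets in abelian groups]
{A short proof of the Du--Pan theorem on generalized restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group, let $p(G)$ be the smallest prime dividing
$|G|$, and let $A,B,S\subseteq G$ with $A,B\neq\emptyset$. We show that the set
$$
A\splus{S}B:=\{a+b:\,a\in A,\ b\in B,\ a-b\notin S\}
$$
satisfies
$$
|A\splus{S}B|\geq\min\{|A|+|B|-2|S|-1,\,p(G)\}.
$$
This strengthens a theorem of Du and Pan, in which $S\neq\emptyset$ and the
loss is $3|S|$. The proof is a short induction whose inductive step is a single
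count over cosets. A similar count gives the bound
$\min\{|A|+|B|-|S|-2,\,p(G)\}$ whenever $|A|,|B|>11|S|$; Du and Pan obtained it
under a hypothesis quadratic in $|S|$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite abelian group. We write $p(G)$ for the smallest prime
dividing $|G|$, with $p(G)=\infty$ if $G$ is trivial. The sumset of two
non-empty sets $A,B\subseteq G$ is
$$
A+B:=\{a+b:\,a\in A,\ b\in B\}.
$$
In the group $\Z_p$ of prime order $p$, the basic estimate is the
Cauchy--Davenport theorem \cite[Theorem 2.2]{Na96}:
\begin{equation}\label{CD}
|A+B|\geq\min\{|A|+|B|-1,\,p\}.
\end{equation}

The problem becomes harder if equal summands are forbidden, that is, for
$$
A\dotplus B:=\{a+b:\,a\in A,\ b\in B,\ a\neq b\}.
$$
The Erd\H os--Heilbronn conjecture, that $|A\dotplus A|\geq\min\{2|A|-3,p\}$
for $A\subseteq\Z_p$, was settled by Dias da Silva and Hamidoune \cite{DH94}.
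A proof by the polynomial method, which also applies to two different sets, is
due to Alon, Nathanson and Ruzsa \cite{ANR95,ANR96}. K\'arolyi \cite{Ka04}
carried the result over to abelian groups, and Balister and Wheeler \cite{BW09}
established
\begin{equation}\label{BW}
|A\dotplus B|\geq\min\{|A|+|B|-3,\,p(G)\}
\end{equation}
in every finite group.

More generally, one may forbid an arbitrary set $S\subseteq G$ of differences,
and study
$$
A\splus{S}B:=\{a+b:\,a\in A,\ b\in B,\ a-b\notin S\}.
$$
For $G=\Z_p$ and $|S|<p$, a theorem of Pan and Sun \cite{PS02} gives
\begin{equation}\label{PS}
|A\splus{S}B|\geq\min\{|A|+|B|-|S|-2,\,p\}.
\end{equation}
For an arbitrary finite abelian group and $S\neq\emptyset$, the main theorem of
Du and Pan \cite{DP16} is
\begin{equation}\label{DP}
|A\splus{S}B|\geq\min\{|A|+|B|-3|S|,\,p(G)\}.
\end{equation}
Their proof is an induction based on \eqref{PS}. The inductive step uses Hall's
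theorem and has four cases, the last of which requires an inverse theorem for
sumsets and four further subcases.

We give a short proof of the following inequality.

\begin{theorem}\label{T1}
Let $A,B,S$ be subsets of a finite abelian group $G$, with $A$ and $B$
non-empty. Then
\begin{equation}\label{main}
|A\splus{S}B|\geq\min\{|A|+|B|-2|S|-1,\,p(G)\}.
\end{equation}
\end{theorem}

Since $2|S|+1\leq3|S|$ for $S\neq\emptyset$, this implies \eqref{DP}. The
choices $S=\emptyset$ and $S=\{0\}$ give the abelian versions of \eqref{CD} and
\eqref{BW}. For cyclic groups of prime power order, \eqref{main} was noted by
Pan and Sun \cite[Section 1]{PS06}. The only results we quote are \eqref{CD}
and the Combinatorial Nullstellensatz; in particular, a proof of \eqref{PS} is
included.

The general plan comes from \cite{Ka04,BW09,DP16}. One cuts the sets into
fibres along the cosets of a subgroup, adds a largest fibre of $B$ to every
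fibre of $A$, and looks for further sums in the remaining cosets. The
simplification lies in how these further sums are found. We use only the fibres
of $B$ of the maximal size $M$, and in the quotient group we forbid only the
cosets containing at least $M$ elements of $S$. Each forbidden coset costs one
sum in the quotient. On the other hand, for such a coset the trivial estimate
is better than the induction hypothesis by at least one. The loss and the gain
cancel.

Du and Pan also proved that the loss $3|S|$ in \eqref{DP} can be lowered to
$|S|+2$ when $\min\{|A|,|B|\}\geq9|S|^2-5|S|-3$. Our count shows that a linear
hypothesis is enough.

\begin{theorem}\label{T2}
Let $A,B,S$ be subsets of a finite abelian group $G$ with
$$
\min\{|A|,|B|\}>11|S|.
$$
Then
\begin{equation}\label{large}
|A\splus{S}B|\geq\min\{|A|+|B|-|S|-2,\,p(G)\}.
\end{equation}
\end{theorem}

This second result of \cite{DP16} follows from Theorem \ref{T1} if $|S|=1$, and
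from Theorem \ref{T2} if $|S|\geq2$, because
$$
9|S|^2-5|S|-3=11|S|+1+(9|S|+2)(|S|-2).
$$
We do not treat the non-commutative variant sketched in \cite{DP16}.

\section{Proof of Theorem \ref{T1}}

Once one summand is fixed, at most $|S|$ values of the other are forbidden.
Hence for non-empty $A$ and $B$ we have the trivial estimate
\begin{equation}\label{triv}
|A\splus{S}B|\geq\max\{|A|,|B|\}-|S|.
\end{equation}

The first lemma is \eqref{PS}. Both the result and the method of proof are due
to Pan and Sun \cite{PS02}. We use Alon's Combinatorial Nullstellensatz
\cite[Theorem 1.2]{Al99} in the following form: if $X,Y$ are finite subsets of
a field and a polynomial $P(\xi,\eta)$ of degree $N$ vanishes on $X\times Y$,
then its coefficient of $\xi^i\eta^{N-i}$ is zero whenever $0\leq i<|X|$ and
$0\leq N-i<|Y|$.

\begin{lemma}\label{L1}
Let $p$ be a prime, let $X,Y,T\subseteq\Z_p$ with $X,Y\neq\emptyset$, and put
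$Z=X\splus{T}Y$. If $|Z|<p$ and $|T|<p$, then
$$
|Z|\geq|X|+|Y|-|T|-2.
$$
\end{lemma}

\begin{proof}
Put $k=|Z|$, $t=|T|$ and $N=k+t$, and suppose that $N\leq|X|+|Y|-3$. By
\eqref{triv}, $N\geq\max\{|X|,|Y|\}$. Thus $|X|\geq3$, and $p$ is odd. The
polynomial
$$
\prod_{z\in Z}(\xi+\eta-z)\prod_{w\in T}(\xi-\eta-w)
$$
vanishes on $X\times Y$, and its part of top degree is
$(\xi+\eta)^k(\xi-\eta)^t$. Let $j=|X|-2$. By the Nullstellensatz, the
coefficients of $\xi^j$ and $\xi^{j+1}$ in $f=(\xi+1)^k(\xi-1)^t$ are zero. So
$f=g+h$ with $\deg g<j$ and $\xi^{j+2}\mid h$. Here $g\neq0$, as $f(0)\neq0$.

The linear operator
$$
L\phi=(\xi^2-1)\phi'-\big(k(\xi-1)+t(\xi+1)\big)\phi
$$
annihilates $f$, so $Lg=-Lh$. The left side has degree at most $j$, and the
right side is divisible by $\xi^{j+1}$. Therefore $Lg=0$, that is,
$$
\frac{g'}{g}=\frac{k}{\xi+1}+\frac{t}{\xi-1}.
$$
Comparing residues, we see that the orders of vanishing of $g$ at $-1$ and $1$
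are congruent modulo $p$ to $k$ and $t$ respectively. Since $k,t<p$, it follows
that $\deg g\geq k+t\geq|X|>j$, a contradiction.
\end{proof}

The next lemma is the form in which we apply Lemma \ref{L1}. The device of
choosing a translate of $X$ not contained in $Z$ also occurs in
\cite[Section 2]{DP16}.

\begin{lemma}\label{L2}
Let $p$ be a prime, let $X,Y,T\subseteq\Z_p$ with $X,Y\neq\emptyset$, and put
$Z=X\splus{T}Y$. If $|Z|<p$, then there is $y\in Y$ such that
$$
|Z\setminus(X+y)|\geq|Y|-|T|-1.
$$
\end{lemma}

\begin{proof}
We may assume that $|T|<p$, since otherwise the right side is negative. If
$Z=X+Y$, then any $y\in Y$ will do, by \eqref{CD}. If not, choose $y\in Y$ with
$X+y\not\subseteq Z$. Then $|Z\cap(X+y)|\leq|X|-1$, and Lemma \ref{L1} gives
the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use induction on $|G|$, the case $|G|=1$ being clear. Put $p=p(G)$ and
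$C=A\splus{S}B$, and assume that $|C|<p$. Fix a surjective homomorphism
$\pi:G\to\Z_p$, with kernel $H$. For $D\subseteq G$ and $x\in\Z_p$, let
$D_x=D\cap\pi^{-1}(x)$.

If $x\in\pi(A)$ and $y\in\pi(B)$, then $C_{x+y}$ contains
$A_x\splus{S_{x-y}}B_y$. Hence
\begin{align}
|C_{x+y}|&\geq\max\{|A_x|,|B_y|\}-|S_{x-y}|,\label{f1}\\
|C_{x+y}|&\geq|A_x|+|B_y|-2|S_{x-y}|-1.\label{f2}
\end{align}
Indeed, \eqref{f1} follows from \eqref{triv}. For \eqref{f2}, take $a\in A_x$
and $b\in B_y$, and apply the induction hypothesis to the subsets
\begin{equation}\label{shift}
A_x-a,\qquad B_y-b,\qquad S_{x-y}-a+b
\end{equation}
of $H$, noting that $|C_{x+y}|<p\leq p(H)$.

Since $A\splus{S}B=B\splus{-S}A$, we may assume that
$|\pi(A)|\geq|\pi(B)|$. Let $M=\max_y|B_y|$, and define
$$
X=\pi(A),\qquad Y=\{y:\,|B_y|=M\},\qquad T=\{w:\,|S_w|\geq M\}.
$$
The set $B$ has at most $|X|$ non-empty fibres, so
\begin{equation}\label{sizeB}
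|B|\leq(M-1)|X|+|Y|.
\end{equation}

By \eqref{f1}, $C_z\neq\emptyset$ for every $z\in X\splus{T}Y$. In particular
$|X\splus{T}Y|\leq|C|<p$, and Lemma \ref{L2} provides $y\in Y$ with
\begin{equation}\label{outside}
\sum_{z\notin X+y}|C_z|\geq|Y|-|T|-1.
\end{equation}

Let $d(w)=2|S_w|$ for $w\notin T$, and $d(w)=2|S_w|-1$ for $w\in T$. For every
$x\in X$ we have
$$
|C_{x+y}|\geq|A_x|+M-1-d(x-y).
$$
This is \eqref{f2} if $x-y\notin T$, and it follows from \eqref{f1} and
$|S_{x-y}|\geq M$ if $x-y\in T$. The numbers $d(w)$ are non-negative and their
sum is $2|S|-|T|$. Thus
\begin{equation}\label{inside}
\sum_{z\in X+y}|C_z|\geq|A|+(M-1)|X|-2|S|+|T|.
\end{equation}
Adding \eqref{outside} and \eqref{inside}, and using \eqref{sizeB}, we obtain
$$
|C|\geq|A|+(M-1)|X|+|Y|-2|S|-1\geq|A|+|B|-2|S|-1,
$$
as required.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In \eqref{outside} we counted only one element of $C$ in each coset. We now
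take the sizes of these fibres into account by means of level sets. This is a
familiar device; see \cite[Section 2]{Wa26} for a recent application to
restricted sums, together with fibre estimates like \eqref{f1} and \eqref{f2}.

Take a counterexample to Theorem \ref{T2} with $|G|$ minimal. Writing $s=|S|$,
$p=p(G)$ and $C=A\splus{S}B$, we have
\begin{equation}\label{counter}
|C|<p,\qquad |C|\leq|A|+|B|-s-3.
\end{equation}
Theorem \ref{T1} shows that $s\geq2$, and \eqref{triv} gives
$s<|A|-s\leq|C|<p$.

We keep the notation of the proof of Theorem \ref{T1}, again with
$|\pi(A)|\geq|\pi(B)|$, and put $m=|X|$. Then $m\geq2$, for otherwise the sets
\eqref{shift} would form a counterexample in $H$. Note that the proof of
\eqref{inside} is valid for every $y\in Y$. For $D\subseteq G$ and $j\geq1$,
let
$$
D^{(j)}=\{x\in\Z_p:\,|D_x|\geq j\},
$$
so that $\sum_j|D^{(j)}|=|D|$. All the sets $C^{(j)}$ and $S^{(j)}$ have fewer
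than $p$ elements.

\medskip\noindent(I) $M=1$.\medskip

Here $|B^{(1)}|=|B|$. By \eqref{f1}, $C^{(j)}$ contains
$A^{(j)}\splus{S^{(1)}}B^{(1)}$. So Lemma \ref{L1} gives
$$
|C^{(j)}|\geq|A^{(j)}|+(|B|-s-2)
$$
whenever $A^{(j)}\neq\emptyset$. As $|B|-s-2\geq0$, summing over these $j$
yields $|C|\geq|A|+|B|-s-2$, contrary to \eqref{counter}.

\medskip\noindent(II) $M\geq2$.\medskip

Put $l=\lceil M/2\rceil$, $u=\lfloor M/2\rfloor$ and $U=S^{(l)}$. Let $e=0$ if
$U=\emptyset$, and $e=|U|+1$ otherwise. For $0\leq i\leq u$ the set $B^{(l+i)}$
is non-empty, and \eqref{f1} shows that $C^{(i+1)}$ contains
$X\splus{U}B^{(l+i)}$. By \eqref{CD} or Lemma \ref{L1},
$$
|C^{(i+1)}|\geq m+|B^{(l+i)}|-1-e.
$$
Fix $y\in Y$. Since $|X+y|=m$ and $|B^{(j)}|\leq m$ for all $j$, we get
$$
\sum_{z\notin X+y}|C_z|\geq\sum_{i=0}^{u}\big(|C^{(i+1)}|-m\big)
\geq|B|-(l-1)m-(u+1)(1+e).
$$
Adding \eqref{inside} gives
$$
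|C|\geq|A|+|B|-2s-1+u(m-1)-(u+1)e.
$$
Hence, by \eqref{counter},
\begin{equation}\label{um}
u(m-1)\leq s-2+(u+1)e.
\end{equation}

We have $|B|\leq Mm$ and $M\leq3u$. If $U=\emptyset$, then \eqref{um} and
$m\geq2$ imply
$$
|B|\leq6u(m-1)<6s.
$$
If $U\neq\emptyset$, then $l\leq l|U|\leq s$, and
$$
(u+1)e\leq(l+1)(|U|+1)\leq2l|U|+2\leq2s+2.
$$
Now \eqref{um} gives $u(m-1)\leq3s$, whence
$$
|B|\leq M(m-1)+M\leq3u(m-1)+2l\leq11s.
$$
Both conclusions contradict $|B|>11s$, and Theorem \ref{T2} is proved.\qed

\end{document}
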